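\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{condition}[definition]{Condition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
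\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Overlap counts and likelihood inference for misaligned multivariate Mat\'ern fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In geostatistics the components of a random field are often measured at different sites, and their dependence has to be inferred from such misaligned data. For the multivariate Mat\'ern model on a fixed domain we determine how much information two arbitrary finite sets of sites carry about the cross-covariance. Let $m_j$ count the touching pairs of dyadic cubes of side $2^{-j}$ which contain a site of the first and of the second component, respectively, and let $\delta$ be the excess of the cross-smoothness over the average marginal smoothness. For $\delta>0$ the minimax risk for the amplitude of the cross-covariance has the exact order $(\sum_j m_j2^{-4\delta j})^{-1}$, in every dimension and without any assumption on the sites. For $\delta=0$ the counts determine the risk up to an arbitrarily small power of the separation distance. Our main tool is a sum of products of overlapping increments in the spirit of Hayashi and Yoshida. It also shows that the maximum likelihood estimator of all amplitudes and smoothness parameters is asymptotically normal and efficient in dimension at most three, with unknown ranges, if the sites are polynomially separated and their overlap grows polynomially.
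\end{abstract}

\section{Introduction}

Spatial data frequently consist of several variables which are modelled jointly by a stationary Gaussian field $Z=(Z^{(1)},\ldots,Z^{(p)})$ on $\R^d$. A standard choice is the multivariate Mat\'ern model of \cite{GKS10} and \cite{AGS12}, whose spectral densities are
\begin{equation}\label{model}
f_{kl}(\omega)=c_{kl}\,(\alpha_{kl}^2+|\omega|^2)^{-\nu_{kl}-d/2},\qquad 1\le k,l\le p .
\end{equation}
One realization is observed at many sites of a bounded region, so that fixed-domain asymptotics are the natural framework; see \cite{Ste99}.

For $p=1$ much is known. If $d\le3$, the inverse range $\alpha$ cannot be estimated consistently \citep{Zha04}, whereas for known smoothness $\nu$ the maximum likelihood estimator of the amplitude $c$ is asymptotically normal \citep{Yin91,WL11,KS13}. Unknown smoothness is treated in \cite{LSW21} and \cite{KKM25}. We also refer to the recent preprints \cite{SW26}, on local asymptotic normality for spectral tails, and \cite{Gen26}, on microergodic parameters. We claim no novelty for $p=1$.

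For $p\ge2$ the picture is far less complete. Conditions for the equivalence of two laws are given in \cite{ZC15} and \cite{BPBFF22}. \cite{LS08} and \cite{ZX18} study cross-periodograms and increment-based estimators on a common lattice. The likelihood result closest to ours is due to \cite{VBBGL17}. They prove asymptotic normality for $p=2$, $d=1$, known smoothness $1/2$, a common range and common sites, and they leave the bivariate Mat\'ern model as a problem for future research. Moreover, in applications each component usually has its own set of sites $S_k$. Two monitoring networks may have no station in common, two surveys may follow different transects, or they may cover neighbouring territories. For such data one first has to decide what the sample size for the cross-covariance is. To our knowledge neither this question nor the limit law of the likelihood estimator has been settled.

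In high-frequency statistics the same difficulty is known as asynchronicity. \cite{HY05} form the increments of each process from its own observation times and add up the products of those increments whose intervals overlap. \cite{MV19} develop this into a general principle. In their laws of large numbers for normalized functionals, the mean of a sum over overlapping pairs splits into factors which depend on the model and computable factors which depend on the observation scheme, and the latter govern the asymptotics. Likelihood theory for asynchronously observed diffusions, which locally resemble the case $d=1$, $\nu_{kl}=1/2$, is found in \cite{OY14} and \cite{Ogi15}.

We carry the principle of \cite{MV19} over to random fields. Since scattered sites do not define observation intervals, we count overlaps at every resolution. Let $m_j$ be the number of pairs of touching dyadic cubes of side $2^{-j}$ of which the first meets $S_1$ and the second meets $S_2$, and put $\delta=\nu_{12}-(\nu_{11}+\nu_{22})/2$. Our first result states that for $\delta>0$ the Fisher information $\J$ for $c_{12}$ satisfies
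\begin{equation}\label{intro}
1+\J\asymp\sum_{j\ge0}m_j2^{-4\delta j}
\end{equation}
with constants which do not depend on the sites. For $\delta=0$ a truncated version of \eqref{intro} holds up to an arbitrarily small power of the separation distance, and an example shows that some loss is unavoidable. The lower bound in \eqref{intro} comes from a Hayashi-Yoshida-type functional. The upper bound shows that the pairs of observations which this functional discards cannot improve the rate. For instance, suppose that $\delta=0$ and that two variables are sampled at $n$ grid points on opposite sides of a line in the plane. Then the optimal rate for $c_{12}$ is $n^{-1/4}$.

Our second result concerns the joint maximum likelihood estimator for $d\le3$ and any $p$, with all parameters in \eqref{model} unknown. The estimators of the $c_{kl}$ and $\nu_{kl}$ are asymptotically normal and efficient as soon as the sites of each component are polynomially separated and the overlap sums grow like some power of the sample size. The sites need not be quasi-uniform, dense in a common region or equally numerous.

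Section \ref{sec:frame} fixes the model and defines the overlap counts. The information bounds and several examples are the subject of Section \ref{sec:info}, and the likelihood estimator is studied in Section \ref{sec:mle}. Section \ref{sec:outlook} lists what remains open. The proofs follow in Section \ref{sec:proofs}.

\section{Framework and motivation}\label{sec:frame}

Let $Z$ be a centred Gaussian field with
\[
\Cov\big(Z^{(k)}(x),Z^{(l)}(y)\big)=\int_{\R^d}e^{\ii\omega\cdot(x-y)}f_{kl}(\omega)\,d\omega ,
\]
where the symmetric matrix $f_\theta=(f_{kl})$ is given by \eqref{model}. We write $\theta=(\beta,\alpha)$ with $\beta=(\beta_{kl})_{k\le l}$, $\beta_{kl}=(c_{kl},\nu_{kl})$ and $\alpha=(\alpha_{kl})_{k\le l}$. Further we set
\[
\nu_k=\nu_{kk},\qquad \delta_{kl}=\nu_{kl}-\frac{\nu_k+\nu_l}{2},\qquad \jb{\omega}=(1+|\omega|^2)^{1/2}.
\]
The coherence $f_{kl}/(f_{kk}f_{ll})^{1/2}$ behaves like a multiple of $|\omega|^{-2\delta_{kl}}$ at high frequencies. The following condition is in force throughout.

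\begin{condition}\label{cond:model}
The parameter set $\Theta=B\times A$ is compact. For all $\theta\in\Theta$ and all $k,l$ we have $0<\nu_-\le\nu_{kl}\le\nu_+$, $0<\alpha_{kl}\le\alpha_+$ and $\delta_{kl}\ge0$. There is a constant $K$ such that, in the sense of quadratic forms,
\begin{equation}\label{nondeg}
K^{-1}\diag\big(\jb{\omega}^{-2\nu_k-d}\big)\le f_\theta(\omega)\le K\diag\big(\jb{\omega}^{-2\nu_k-d}\big)
\end{equation}
for all $\theta\in\Theta$ and $\omega\in\R^d$. \qed
\end{condition}

If $c_{kl}\ne0$, then $\delta_{kl}\ge0$ is necessary for $f_\theta$ to be a spectral density. Inequality \eqref{nondeg} rules out perfect coherence. In the \emph{parsimonious} model of \cite{GKS10}, where all $\delta_{kl}$ vanish and the ranges coincide, it only says that the matrices $(c_{kl})$ are positive definite.

The component $Z^{(k)}$ is observed on a set $S_k\subset[0,1)^d$ of $n_k\ge1$ sites. We call $(S_1,\ldots,S_p)$ the design, and $\Sigma_\theta$ is the covariance matrix of all $n=n_1+\dots+n_p$ observations. By $q$ we denote the minimum of $1$ and of all distances between distinct sites of the same component. Sites of different components may coincide or be arbitrarily close. Let $\mathcal D_j$, $j\ge0$, be the partition of $[0,1)^d$ into half-open cubes of side $2^{-j}$, and let $j_q=\lceil\log_2(\sqrt d/q)\rceil$. For $j\ge j_q$ a cube of $\mathcal D_j$ contains at most one site of each component.

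\begin{definition}\label{def:overlap}
A pair $(Q,Q')\in\mathcal D_j^2$ is \emph{overlapping} for $(k,l)$ if $Q$ meets $S_k$, $Q'$ meets $S_l$, and the closures of $Q$ and $Q'$ intersect. The number of such pairs is denoted by $m_j^{kl}$. For $t\ge0$ we define
\[
G^{kl}(t)=\sum_{j=0}^\infty m^{kl}_j2^{-tj},\qquad N^{kl}(t)=\sum_{j=0}^{j_q}m^{kl}_j2^{-tj}.
\]
For $\gamma>0$ we call $j$ a \emph{$\gamma$-record} if $m^{kl}_i2^{-\gamma i}\le m^{kl}_j2^{-\gamma j}$ for all $i\le j$. The superscripts are dropped when the pair $(k,l)$ is fixed. \qed
\end{definition}

These quantities depend on the design only and play the part of the functionals of the observation scheme in \cite{MV19}. The parents of an overlapping pair overlap as well. Hence
\begin{equation}\label{mfacts}
m_0=1,\qquad m_j\le3^d\min\{2^{jd},n_k,n_l\},\qquad m_j\le m_{j_q}\quad\text{for }j\ge j_q .
\end{equation}

From now on $K$ is a positive constant which may change from line to line. It depends on $d$, $p$, $\Theta$ and on the quantities shown as subscripts, but never on the design. The symbol $\asymp$ stands for two-sided bounds with constants that do not depend on the design.

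\section{Information on the cross-covariance}\label{sec:info}

In this section $d$ is arbitrary. We fix the pair $(1,2)$, write $\delta=\delta_{12}$, and study the Fisher information
\[
\J(\theta)=\tfrac12\tr\big[(\Sigma_\theta^{-1}\partial_{c_{12}}\Sigma_\theta)^2\big].
\]

We first describe the statistics behind the results. For $\lambda\in\R^{S_k}$ put $\lambda(Z^{(k)})=\sum_{x\in S_k}\lambda_xZ^{(k)}(x)$. We call this an increment if $\lambda$ annihilates all polynomials up to a suitable degree, as in \cite{IL97} and \cite{LSW21}. Suppose that a cube $Q$ of side comparable to $h_Q$ contains enough well-spread sites of $S_1$, each of which has a site of $S_2$ nearby. Then we can attach to $Q$ an increment $\lambda_Q$ of $Z^{(1)}$ and an overlapping increment $\mu_Q$ of $Z^{(2)}$, each built from the sites of its own component. Summing over a family of such cubes, which may have different sizes, gives the Hayashi-Yoshida-type functional
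\begin{equation}\label{HY}
V=\sum_Qh_Q^{2\delta-\nu_1-\nu_2}\,\lambda_Q(Z^{(1)})\,\mu_Q(Z^{(2)}).
\end{equation}
Each increment is used with a single partner. This is similar to the way in which \cite{MV19} thin an observation scheme until the number of overlaps is bounded. We have $\E[V]=c_{12}\Gamma$, where $\Gamma$ can be computed from the design and the remaining parameters. Thus $V/\Gamma$ is exactly unbiased, and there is no synchronization error which has to be made negligible. The construction is carried out in Proposition \ref{prop:incr}.

\begin{theorem}\label{thm:info}
Under Condition \ref{cond:model} the following holds for every design and every $\theta\in\Theta$.
\begin{itemize}
\item[a)] If $\delta>0$, then
\[
K_\delta^{-1}\,G(4\delta)\le1+\J(\theta)\le K\,G(4\delta).
\]
\item[b)] For $\delta\ge0$ and every $\gamma>0$,
\[
K_\gamma^{-1}\sum_{j\text{ is a $\gamma$-record}}m_j2^{-4\delta j}\le1+\J(\theta)\le K\min\{G(4\delta),n_1,n_2\}.
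\]
\item[c)] For $\delta\ge0$ and every $\eta>0$,
\[
K_\eta^{-1}q^{\eta}N(4\delta)\le1+\J(\theta)\le K_\eta\,q^{-\eta}N(4\delta).
\]
\end{itemize}
\end{theorem}

In particular, observing further components improves $1+\J$ by at most a constant factor. The next theorem translates these bounds into estimation risk.

\begin{theorem}\label{thm:minimax}
Assume Condition \ref{cond:model}. Let $\Theta_0\subset\Theta$ be a non-degenerate segment along which only $c_{12}$ varies, and let $\theta'\in\Theta_0$. Then
\begin{equation}\label{minimax}
\inf_{\hat c}\sup_{\theta\in\Theta_0}\E_\theta\big[(\hat c-c_{12})^2\big]\asymp\frac1{1+\J(\theta')},
\end{equation}
where the infimum is over all estimators. If $\delta>0$, this order equals $1/G(4\delta)$. It is then attained by projecting $V/\Gamma$ onto the range of $c_{12}$, for a functional $V$ of the form \eqref{HY} and with the convention $0/0=0$.
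\end{theorem}

So for $\delta>0$ and an arbitrary sequence of designs, uniformly consistent estimation of $c_{12}$ on $\Theta_0$ is possible if and only if $G(4\delta)\to\infty$. For $\delta=0$ part b) of Theorem \ref{thm:info} still gives the exact order for many designs, because of the following observation.

\begin{remark}\label{rem:record}
Let $\delta=0$. Suppose that $m_j\le C2^{tj}$ for all $j\le J$ and $m_J\ge2^{tJ}/C$, where $t,C>0$. A maximizer $j^*$ of $m_j2^{-tj/2}$ over $j\le J$ is a $t/2$-record. It satisfies $C2^{tj^*/2}\ge2^{tJ/2}/C$, and so $m_{j^*}\ge2^{-t(J-j^*)/2}m_J\ge m_J/C^2$. Therefore $1+\J\ge m_J/K_{t,C}$. \qed
\end{remark}

\begin{example}[A common region]\label{ex:common}
Let $n_1\le n_2$, and suppose that every cube of side $Cn_1^{-1/d}$ in $[0,1)^d$ meets both $S_1$ and $S_2$. Then $m_j\ge2^{jd}$ as long as $2^{-j}\ge Cn_1^{-1/d}$. Together with \eqref{mfacts} and Remark \ref{rem:record} this gives
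\[
1+\J\asymp\begin{cases}n_1^{1-4\delta/d},&0\le\delta<d/4,\\ 1+\log n_1,&\delta=d/4,\\ 1,&\delta>d/4.\end{cases}
\]
Here misalignment costs at most a constant factor, and refining the denser design does not improve the rate. \qed
\end{example}

\begin{example}[Neighbouring regions]\label{ex:adjacent}
Let $d\ge2$ and take the centres of the $n=2^{Jd}$ cubes of $\mathcal D_J$. Observe $Z^{(1)}$ at those with first coordinate below $1/2$ and $Z^{(2)}$ at the others. Then $m_j\asymp2^{j(d-1)}$ for $j\le J$ and $m_j=0$ for $j>J$. Hence
\[
1+\J\asymp n^{(d-1-4\delta)/d},\qquad 0\le\delta<(d-1)/4 .
\]
The order is $\log n$ for $\delta=(d-1)/4$, and $\J$ is bounded for larger $\delta$. For $d=2$ and $\delta=0$ we obtain the rate $n^{-1/4}$ mentioned in the introduction. \qed
\end{example}

\begin{example}[Crossing transects]
Let $d=2$. Observe $Z^{(1)}$ along $L$ equispaced horizontal lines and $Z^{(2)}$ along $L$ equispaced vertical lines, with spacing at most $1/L$ along each line. Every overlapping pair of level $j$ lies within distance $K2^{-j}$ of a crossing, so $m_j\le K\min\{4^j,L^2\}$. Also $m_j\ge4^j$ if $2^j\le L/2$. For $0<\delta<1/2$ we get $1+\J\asymp L^{2-4\delta}$, however densely the lines are sampled. \qed
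\end{example}

The last example explains why part a) of Theorem \ref{thm:info} excludes $\delta=0$.

\begin{example}\label{ex:gap}
Let $d=1$, $\nu_{kl}=1/2$ and $\alpha_{kl}=1$ for all $k,l$. Consider the two designs
\[
S_1=\{\tfrac12-4^{-i}\},\ S_2=\{\tfrac12+4^{-i}\}\qquad\text{and}\qquad S_1=\{4^{-i}\},\ S_2=\{2\cdot4^{-i}\},
\]
where $1\le i\le J$. In both cases $m_j\le16$ for all $j$, $m_j\ge1$ for $j\le2J-2$, and $m_j=0$ for $j>2J$. For the first design the matrix $(e^{-|x-y|})_{x\in S_1,y\in S_2}$ has rank one, so $\J\le K$.

For the second design we use ordinary increments, divided by the square roots of their lengths. The covariance of two increments over intervals $I,I'$ is $c_{12}(2\pi|I\cap I'|+O(|I||I'|))$. The intervals $(4^{-i-1},4^{-i}]$ and $(2\cdot4^{-i-1},2\cdot4^{-i}]$ share a fixed proportion of their lengths. By Plancherel's theorem, normalized increments over disjoint intervals form a family with bound $\sqrt{2\pi}$ in the sense of Section \ref{sec:prelim}. Thus \eqref{bessel} and \eqref{blocks} give $1+\J\ge J/K$. Designs with comparable overlap counts can therefore differ in information by a factor of order $\log(1/q)$. \qed
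\end{example}

\section{Maximum likelihood estimation}\label{sec:mle}

We now consider a sequence of designs, not necessarily nested, with $n\to\infty$. The data follow $\theta_0=(\beta_0,\alpha_0)\in\Theta$, whose coordinates carry a superscript $0$. Let $\ell_n$ be the log-likelihood and $\hat\theta_n=(\hat\beta_n,\hat\alpha_n)$ any measurable maximizer of $\ell_n$ over $\Theta$. In view of Theorem \ref{thm:info} the effective sample size for the pair $(k,l)$ is
\[
N_{kl}=N^{kl}(4\delta^0_{kl}).
\]
Note that $N_{kk}\ge n_k$.

\begin{condition}\label{cond:mle}
We have $d\le3$, and the following holds.
\begin{itemize}
\item[(i)] There is $\varepsilon>0$ such that $q\ge n^{-1/\varepsilon}$ and $N_{kl}\ge n^{\varepsilon}$ for all $k\le l$ and all large $n$.
\item[(ii)] The affine hull of $B$ is $\beta_0+E$ for a linear space $E$, and $\beta_0$ is an interior point of $B$ relative to it.
\item[(iii)] For each $k<l$, either $c^0_{kl}\ne0$, or $\nu_{kl}$ is an affine function of $(\nu_k,\nu_l)$ on $B$. \qed
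\end{itemize}
\end{condition}

Part (ii) allows for the full model as well as for submodels defined by linear constraints, such as the parsimonious model or a common smoothness. Some assumption like (iii) is needed, since a free $\nu_{kl}$ is not identifiable if $c_{kl}=0$.

Let $\nabla_n\in E$ be the gradient of $\ell_n(\cdot,\alpha_0)$ at $\beta_0$ within $\beta_0+E$. Define the Fisher information $I_n(\theta)$ on $E$ and a weighted norm by
\[
u^\top I_n(\theta)u=\tfrac12\tr\big[(\Sigma_\theta^{-1}\partial_u\Sigma_\theta)^2\big],\qquad |u|_n^2=\sum_{k\le l}N_{kl}|u_{kl}|^2,\qquad u\in E,
\]
where $\partial_u$ is the derivative with respect to $\beta$ in direction $u$. We write $I_n=I_n(\theta_0)$.

\begin{theorem}\label{thm:mle}
Assume Conditions \ref{cond:model} and \ref{cond:mle}.
\begin{itemize}
\item[a)] For every $\eta>0$, all large $n$ and all $u\in E$,
\[
n^{-\eta}|u|_n^2\le u^\top I_nu\le n^{\eta}|u|_n^2 .
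\]
\item[b)] The vector $\Delta_n=I_n^{-1/2}\nabla_n$ converges in law to the standard normal distribution on $E$, and for every $t\in E$
\[
\ell_n(\beta_0+I_n^{-1/2}t,\alpha_0)-\ell_n(\theta_0)=t^\top\Delta_n-\tfrac12|t|^2+o_\PP(1).
\]
\item[c)] We have
\[
I_n^{1/2}(\hat\beta_n-\beta_0)=\Delta_n+o_\PP(1),\qquad I_n^{-1/2}I_n(\hat\theta_n)I_n^{-1/2}\overset{\PP}{\longrightarrow}\Id .
\]
\end{itemize}
\end{theorem}

Part b) is local asymptotic normality in the model with known ranges. By part c) the estimator $\hat\beta_n$ is asymptotically efficient in that model in the sense of H\'ajek and Le Cam, although it does not use the true ranges. The second statement in c) justifies the usual Wald intervals and confidence ellipsoids. Combining a) and c) gives
\begin{equation}\label{rate}
\hat\beta_{n,kl}-\beta^0_{kl}=O_\PP\big(n^{\eta}N_{kl}^{-1/2}\big)\qquad\text{for every }\eta>0 .
\end{equation}
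By Theorems \ref{thm:info} and \ref{thm:minimax}, the exponent in \eqref{rate} cannot be improved in the minimax sense for a free cross-amplitude $c_{kl}$, even if all other parameters are known.

\begin{example}
Consider the full bivariate model with its nine parameters, where $c_{12}^0\ne0$ and $0<\delta^0_{12}<d/4$. Take a polynomially separated design as in Example \ref{ex:common} with $n_1\asymp n_2$. Then the six estimated amplitudes and smoothness parameters are jointly asymptotically normal. Their standard errors are $n^{-1/2+o(1)}$ for the marginal parameters and $n^{-1/2+2\delta_{12}^0/d+o(1)}$ for $c_{12}$ and $\nu_{12}$.

In the parsimonious model $c_{12}^0=0$ is allowed. Hence the Wald test of independence has the correct asymptotic level. This includes the design of Example \ref{ex:adjacent}, in which the two components are observed on disjoint regions. \qed
\end{example}

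\section{Outlook}\label{sec:outlook}

Several questions are not answered here. For $\delta=0$ and general designs Theorem \ref{thm:info} leaves a factor $q^{\pm\eta}$, while Example \ref{ex:gap} only forces a factor $\log(1/q)$. Theorem \ref{thm:mle} needs polynomial growth of the overlap. It therefore does not cover critical cases such as $\delta=d/4$ in Example \ref{ex:common}, where we know the optimal rate only if the other parameters are given. It also excludes the boundary point $\delta_{kl}^0=0$ of the full model and the dimensions $d\ge4$.

Measurement errors and an unknown mean would be the most useful extensions in practice. With errors we expect that a cube should only be counted if it holds enough observations to average them out. Finally, the counts $m_j$ are cheap to compute, so they could serve as a criterion for placing the sites of a new survey relative to an existing one.

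\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_F$ and $\|\cdot\|_\op$ for the Hilbert-Schmidt norm and the operator norm of a matrix, or of a bilinear form on a product of two Euclidean spaces. Fix a smooth radial function $\chi$ on $\R^d$ which is non-increasing in $|x|$, equals $1$ for $|x|\le1/2$ and vanishes for $|x|\ge1$. For a finite set $S\subset\R^d$, $\lambda\in\R^S$ and $\nu>0$ let
\[
\hat\lambda(\omega)=\sum_{x\in S}\lambda_xe^{\ii\omega\cdot x},\qquad\|\lambda\|_\nu^2=\int|\hat\lambda(\omega)|^2\jb{\omega}^{-2\nu-d}\,d\omega .
\]

We say that a finite family $(\lambda_i)$ in a Euclidean space \emph{has bound} $C$ if $\|\sum_ib_i\lambda_i\|\le C|b|$ for all real vectors $b$. If $(\lambda_i)$ and $(\mu_i)$ have bounds $C$ and $C'$, then every bilinear form $T$ satisfies
\begin{equation}\label{bessel}
\sum_{i,i'}T(\lambda_i,\mu_{i'})^2\le(CC')^2\|T\|_F^2 .
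\end{equation}
Indeed, the matrix on the left is $T$ composed with two linear maps of norms at most $C$ and $C'$.

For a real, even and integrable function $g$ put $T_g(\lambda,\mu)=\int\hat\lambda\overline{\hat\mu}g\,d\omega$. Let $H^{kl}_{a,b}(g)$ be the Hilbert-Schmidt norm of $T_g$ on $(\R^{S_k},\|\cdot\|_a)\times(\R^{S_l},\|\cdot\|_b)$. For a symmetric matrix $g=(g_{kl})$ of such functions let $\Sigma[g]$ be the $n\times n$ matrix with blocks $T_{g_{kl}}$, so that $\Sigma_\theta=\Sigma[f_\theta]$. By \eqref{nondeg} the quadratic form $\Sigma_\theta$ is comparable to $\sum_k\|\lambda^{(k)}\|_{\nu_k}^2$. Therefore
\begin{equation}\label{blocks}
\big\|\Sigma_\theta^{-1/2}\Sigma[g]\Sigma_\theta^{-1/2}\big\|_F^2\asymp\sum_{k,l}H^{kl}_{\nu_k,\nu_l}(g_{kl})^2
\end{equation}
uniformly in $\theta$. The operator norm and the trace norm can be estimated blockwise in the same way.

The following inequalities are of a type familiar from scattered data approximation; compare \cite{NWW06}.

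\begin{lemma}\label{lem:inverse}
Let the points of $S$ have mutual distances at least $q$, where $0<q\le1$. For $\lambda\in\R^S$, $\nu\in[\nu_-,\nu_+]$ and $0\le\tau\le\nu_-/2$ we have
\[
q^\nu|\lambda|\le K\|\lambda\|_\nu,\qquad\|\lambda\|_{\nu-\tau}\le Kq^{-\tau}\|\lambda\|_\nu .
\]
\end{lemma}

\begin{proof}
Let $\varphi=\chi(2\,\cdot)$ and $\Lambda\ge1/q$. The functions $\varphi(\Lambda(\cdot-x))$, $x\in S$, are orthogonal, so Plancherel's theorem gives
\[
\int|\hat\lambda(\omega)|^2|\hat\varphi(\omega/\Lambda)|^2d\omega=(2\pi)^d\|\varphi\|_{L^2}^2\,\Lambda^d|\lambda|^2 .
\]
The first claim follows by taking $\Lambda=1/q$, because $|\hat\varphi(q\omega)|^2\le K(q\jb\omega)^{-2\nu-d}$. Since $\hat\varphi$ is bounded below by a positive constant on the unit ball, we also get $\int_{|\omega|\le\Lambda}|\hat\lambda|^2\le K\Lambda^d|\lambda|^2$. Summing over dyadic shells shows that $\{|\omega|>1/q\}$ contributes at most $Kq^{2\nu-2\tau}|\lambda|^2\le Kq^{-2\tau}\|\lambda\|_\nu^2$ to $\|\lambda\|^2_{\nu-\tau}$. On the complement we use $\jb\omega^{2\tau}\le Kq^{-2\tau}$.
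\end{proof}

Fix an integer $r>2\nu_++d$. We write $g\in\mathcal S(\sigma,C)$ if $g$ is real, even and smooth, with
\[
|\partial^\kappa g(\omega)|\le C\jb\omega^{-\sigma-d-|\kappa|}\qquad\text{for all multi-indices with }|\kappa|\le r .
\]

\subsection{Proofs for Section \ref{sec:info}}

In this subsection a pair $(k,l)$ is fixed, and $k=l$ is allowed. We begin with the upper bound. A cross-covariance is singular only on the diagonal of $\R^d\times\R^d$, and we remove the singularity wherever $S_k\times S_l$ does not come close to it. This is an extension argument of Whitney type, compare Chapter VI of \cite{Ste70}. The geometry is related to the well-separated pair decomposition of \cite{CK95}.

\begin{proposition}\label{prop:upper}
Let $a,b\in[\nu_-/2,\nu_+]$, $0\le\delta\le\nu_++1$ and $g\in\mathcal S(a+b+2\delta,C)$. Then
\[
H^{kl}_{a,b}(g)^2\le KC^2G(4\delta).
\]
\end{proposition}

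\begin{proof}
We may take $C=1$. Put $\sigma=a+b+2\delta$, $s=a+b+d<r$ and $\Phi(x)=\int e^{\ii\omega\cdot x}g(\omega)d\omega$.

\emph{Step 1.} We split $\Phi$ into smooth pieces with shrinking supports. Let $g_0=g\chi$ and $g_i=g\,(\chi(2^{-i}\cdot)-\chi(2^{1-i}\cdot))$ for $i\ge1$, and set $L_i(x)=\int e^{\ii\omega\cdot x}g_i(\omega)d\omega$. We have $\jb\omega\asymp2^i$ on the support of $g_i$, so integration by parts yields
\begin{equation}\label{LP}
|\partial^\kappa L_i(x)|\le K2^{i(|\kappa|-\sigma)}(1+2^i|x|)^{-r},\qquad|\kappa|\le r .
\end{equation}
Let $\chi_0=1$ and $\chi_j=\chi(2^j\cdot)$ for $j\ge1$. Inserting $1=\chi_i+\sum_{j<i}(\chi_j-\chi_{j+1})$ into the absolutely convergent series $\Phi=\sum_iL_i$ gives
\[
\Phi=\sum_{j\ge0}\Phi_j,\qquad\Phi_j=\chi_jL_j+(\chi_j-\chi_{j+1})\sum_{i>j}L_i .
\]
On the support of $\chi_j-\chi_{j+1}$ we have $|x|\ge2^{-j-2}$. There the right-hand side of \eqref{LP} is at most $K2^{j(|\kappa|-\sigma)}2^{-(i-j)\sigma}$ for $i>j$. Hence
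\begin{equation}\label{pieces}
|\partial^\kappa\Phi_j|\le K2^{j(|\kappa|-\sigma)},\qquad|\kappa|\le r .
\end{equation}
Moreover, $\Phi_j(x)=0$ if $j\ge1$ and $|x|\ge2^{-j}$.

\emph{Step 2.} Let $U_j$ be the union of the cubes in $\mathcal D_j$ which are the first member of an overlapping pair. In particular $U_0=[0,1)^d$. By mollifying the indicator of the $2^{-j}$-neighbourhood of $U_j$ we obtain a smooth function $\psi_j$ with $\psi_j=1$ on $U_j$ and $|\partial^\kappa\psi_j|\le K2^{j|\kappa|}$ for $|\kappa|\le r$, whose support has measure at most $Km_j2^{-jd}$. Define
\[
F_0(x,y)=\psi_0(x)\psi_0(y)\Phi_0(x-y),\qquad F_j(x,y)=\psi_j(x)\Phi_j(x-y),\quad j\ge1 .
\]
Let $x\in S_k$, $y\in S_l$ and $j\ge1$. If $\Phi_j(x-y)\ne0$, then the cubes of $x$ and $y$ in $\mathcal D_j$ form an overlapping pair, and so $\psi_j(x)=1$. Consequently
\begin{equation}\label{agree}
\sum_{j\ge0}F_j(x,y)=\Phi(x-y)\qquad\text{on }S_k\times S_l .
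\end{equation}

\emph{Step 3.} The support of $F_j$ has measure at most $Km_j2^{-2jd}$. By \eqref{pieces} and $\sigma+d=s+2\delta$ we get $\|\partial^\kappa F_j\|_{L^2}^2\le Km_j2^{-4\delta j}2^{2j(|\kappa|-s)}$ for $|\kappa|\le r$. With $w_j(\zeta)=2^{2js}(1+2^{-j}|\zeta|)^{2r}$, $\zeta\in\R^{2d}$, this implies
\[
\int w_j|\hat F_j|^2d\zeta\le Km_j2^{-4\delta j}.
\]
Since $0<s<r$, we have $\sum_j1/w_j(\zeta)\le K\jb\zeta^{-2s}$. By the Cauchy-Schwarz inequality every partial sum $F=\sum_{j\le J}F_j$ therefore satisfies
\begin{equation}\label{sob}
\iint\jb\omega^{2a+d}\jb{\omega'}^{2b+d}|\hat F(\omega,\omega')|^2d\omega\,d\omega'\le\int\jb\zeta^{2s}|\hat F|^2d\zeta\le KG(4\delta).
\end{equation}
Let $(\lambda_i)$ and $(\mu_{i'})$ be orthonormal bases for $\|\cdot\|_a$ and $\|\cdot\|_b$. Then the functions
\[
\hat\lambda_i(\omega)\jb\omega^{-a-d/2}\,\hat\mu_{i'}(\omega')\jb{\omega'}^{-b-d/2}
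\]
are orthonormal in $L^2(\R^{2d})$. By Fourier inversion, the inner product of $\jb\omega^{a+d/2}\jb{\omega'}^{b+d/2}\hat F$ with such a function is a fixed multiple of $\sum_{x,y}\lambda_{i,x}\mu_{i',y}F(x,y)$. By Bessel's inequality and \eqref{sob} the squares of these numbers add up to at most $KG(4\delta)$. Letting $J\to\infty$ and using \eqref{agree} proves the claim.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\theta\in\Theta$, $0<\tau\le\min\{\nu_-/2,1\}$ and $g\in\mathcal S(2\nu_{kl}-\tau,C)$. Then
\[
H^{kl}_{\nu_k,\nu_l}(g)\le K_\tau\,Cq^{-2\tau}N(4\delta_{kl})^{1/2},
\]
and the operator norm of $T_g$ with respect to the same norms is at most $KCq^{-\tau}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:inverse} and \eqref{bessel} we have $H^{kl}_{\nu_k,\nu_l}(g)\le Kq^{-2\tau}H^{kl}_{\nu_k-\tau,\nu_l-\tau}(g)$. Proposition \ref{prop:upper} applies to the right-hand side with $\delta=\delta_{kl}+\tau/2$, and the last inequality in \eqref{mfacts} gives $G(4\delta_{kl}+2\tau)\le K_\tau N(4\delta_{kl})$. The second claim follows from $|T_g(\lambda,\mu)|\le C\|\lambda\|_{\nu_k-\tau}\|\mu\|_{\nu_l}$ and Lemma \ref{lem:inverse}.
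\end{proof}

Next we construct the overlapping increments. It will be important later that the constant $K_\gamma$ below does not depend on $s$.

\begin{proposition}\label{prop:incr}
For every $\gamma>0$ there are constants $K_\gamma$ and $s_0\in\mathbb N$, and for every integer $s\ge s_0$ a constant $K_{\gamma,s}$, with the following property. If $j\ge K_{\gamma,s}$ is a $\gamma$-record, then there exist a number $h\le1$ and a family $\mathcal Q$ of cubes with
\[
2^{s-j}\le h\le K_{\gamma,s}2^{-j},\qquad m_j/K_{\gamma,s}\le\#\mathcal Q\le h^{-d},
\]
and vectors $\lambda_Q\in\R^{S_k}$, $\mu_Q\in\R^{S_l}$, $Q\in\mathcal Q$, such that the following holds.
\begin{itemize}
\item[a)] For $\nu\in[\nu_-/2,\nu_++1]$ and $b\in\R^{\mathcal Q}$,
\[
\int\Big|\sum_Qb_Q\hat\lambda_Q(\omega)\Big|^2|\omega|^{-2\nu-d}d\omega\le K_\gamma h^{2\nu}|b|^2,
\]
and the same is true for the $\mu_Q$.
\item[b)] For $\nu\in[\nu_-,\nu_+]$ and $\alpha\in(0,\alpha_+]$ the function
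\[
e_Q(\nu,\alpha)=h^{-2\nu}\int\hat\lambda_Q(\omega)\overline{\hat\mu_Q(\omega)}\,(\alpha^2+|\omega|^2)^{-\nu-d/2}d\omega
\]
satisfies $K_\gamma^{-1}\le e_Q\le K_\gamma$, $|\partial_\nu e_Q|\le K_\gamma$ and $|\partial_\alpha e_Q|\le K_\gamma h^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M=\lceil\nu_+\rceil+d+2$, and let $P-1$ be twice the dimension of the space of polynomials of degree less than $M$. Put $L=2^{d+1}P$ and fix an integer $v$ with $2^{\gamma v}\ge2L$.

\emph{Step 1.} We look for a level at which the overlapping pairs form clusters. From each cube of $\mathcal D_j$ which is the first member of an overlapping pair pick one site of $S_k$, and call the resulting set $X$. Every $x\in X$ has a partner in $S_l$ at distance at most $2\sqrt d\,2^{-j}$. Let $t_i$ be the number of cubes of $\mathcal D_i$ which meet $X$. Since $j$ is a record, we have
\begin{equation}\label{ti}
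2^{-d(j-i)}3^{-d}m_j\le t_i\le m_i\le2^{-\gamma(j-i)}m_j,\qquad0\le i\le j .
\end{equation}
Put $a^*=d(s+2)$ and assume $j\ge s+a^*v$. Suppose that $t_i<Lt_{i-v}$ for all $i=j-s-av$ with $0\le a<a^*$. Then \eqref{ti} gives
\[
2^{-ds}3^{-d}m_j\le t_{j-s}<L^{a^*}2^{-\gamma va^*}m_j\le2^{-a^*}m_j=2^{-ds}4^{-d}m_j,
\]
which is impossible. Hence $t_i\ge Lt_{i-v}$ for one of these levels $i$. We set $h=2^{-i}$.

\emph{Step 2.} Call a cube of $\mathcal D_i$ occupied if it meets $X$. Let $\mathcal Q$ consist of the cubes of $\mathcal D_{i-v}$ which contain at least $2^dP$ occupied cubes. The other cubes of $\mathcal D_{i-v}$ contain at most $2^dPt_{i-v}\le t_i/2$ occupied cubes in total. Thus $\#\mathcal Q\ge2^{-dv-1}t_i\ge m_j/K_{\gamma,s}$.

Let $Q\in\mathcal Q$. Among its occupied cubes there are $P$ whose integer coordinates agree modulo $2$. So $Q$ contains points $x_1,\ldots,x_P\in X$ with mutual distances at least $h$. Their partners $y_a\in S_l$ satisfy $|x_a-y_a|\le2\sqrt d\,2^{-s}h$, and we take $s_0$ so large that this is at most $h/3$. The requirement
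\[
\sum_aw_a\pi(x_a)=\sum_aw_a\pi(y_a)=0\qquad\text{for all polynomials $\pi$ of degree less than }M
\]
consists of $P-1$ linear equations, so it has a solution $w\in\R^P$ with $|w|=1$. Let $\lambda_Q$ put weight $w_a$ on $x_a$, and let $\mu_Q$ put weight $w_a$ on $y_a$.

\emph{Step 3.} Let $hz_Q$ be the lower corner of $Q$. The $z_Q$ are distinct points of $\mathbb Z^d$. Write
\[
\hat\lambda_Q(\omega/h)=e^{\ii\omega\cdot z_Q}\phi_Q(\omega),\qquad\hat\mu_Q(\omega/h)=e^{\ii\omega\cdot z_Q}\tilde\phi_Q(\omega).
\]
The frequencies of the exponential sums $\phi_Q$ and $\tilde\phi_Q$ are bounded by $\sqrt d\,2^v+1$, and their derivatives of order less than $M$ vanish at zero. Hence, for $|\kappa|\le d+1$,
\begin{equation}\label{phi}
|\partial^\kappa\phi_Q|+|\partial^\kappa\tilde\phi_Q|\le K_\gamma\min\{1,|\omega|^{M-|\kappa|}\},\qquad|\phi_Q-\tilde\phi_Q|\le K2^{-s}|\omega| .
\end{equation}
For $\nu$ as in a) we have $2M-2\nu-d\ge d+2$. So $\phi_Q\overline{\phi_{Q'}}|\omega|^{-2\nu-d}$ has continuous derivatives up to order $d+1$, with $L^1$-norms at most $K_\gamma$. Integration by parts gives
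\[
\Big|\int\hat\lambda_Q\overline{\hat\lambda_{Q'}}\,|\omega|^{-2\nu-d}d\omega\Big|\le K_\gamma h^{2\nu}(1+|z_Q-z_{Q'}|)^{-d-1}.
\]
The row sums of this matrix are at most $K_\gamma h^{2\nu}$. This proves a) for the $\lambda_Q$, and the $\mu_Q$ are treated in the same way.

For b) we note that
\[
e_Q(\nu,\alpha)=\int\phi_Q\overline{\tilde\phi_Q}\,(h^2\alpha^2+|\omega|^2)^{-\nu-d/2}d\omega .
\]
The three upper bounds follow from \eqref{phi} by differentiation under the integral. If $\tilde\phi_Q$ is replaced by $\phi_Q$, the integral is at least $1/K$, by Lemma \ref{lem:inverse} for the $1$-separated points $x_a/h$. By \eqref{phi} the error of this replacement is at most
\[
K_\gamma\int\min\{1,|\omega|^M\}\min\{1,|\omega|^M,2^{-s}|\omega|\}\big(|\omega|^{-2\nu_--d}+|\omega|^{-2\nu_+-d}\big)d\omega .
\]
This tends to zero as $s\to\infty$ by dominated convergence. Enlarging $s_0$ gives the lower bound.
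\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:info}]
Let $g(\omega)=(\alpha_{12}^2+|\omega|^2)^{-\nu_{12}-d/2}$ and $H=H^{12}_{\nu_1,\nu_2}(g)$. Then $g\in\mathcal S(\nu_1+\nu_2+2\delta,K)$, and $\J(\theta)\asymp H^2$ by \eqref{blocks}.

\emph{Upper bounds.} Proposition \ref{prop:upper} gives $H^2\le KG(4\delta)$. The form $T_g$ has rank at most $\min\{n_1,n_2\}$, and its operator norm is at most $K$ by the Cauchy-Schwarz inequality. Hence $H^2\le K\min\{n_1,n_2\}$. Corollary \ref{cor:upper} with $\tau\le\eta/4$ gives $H^2\le K_\eta q^{-\eta}N(4\delta)$. Since $m_0=1$, the same bounds hold for $1+H^2$.

\emph{Lower bound in b).} By \eqref{mfacts} there are only finitely many $\gamma$-records. We apply Proposition \ref{prop:incr} with $s=s_0$ to each record $j\ge K_{\gamma,s_0}$ and obtain $h_j$, $\mathcal Q_j$, $\lambda_{j,Q}$ and $\mu_{j,Q}$. We claim that the family $(h_j^{-\nu_1}\lambda_{j,Q})_{j,Q}$ has bound $K_\gamma$ with respect to $\|\cdot\|_{\nu_1}$.

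Let $\tau=\min\{\nu_-/2,1\}$ and $w_j(\omega)=(h_j|\omega|)^{2\tau}+(h_j|\omega|)^{-2\tau}$. Since $2^{-j}\le h_j\le K_\gamma2^{-j}$, we have $\sum_j1/w_j\le K_\gamma$. The Cauchy-Schwarz inequality and Proposition \ref{prop:incr} a) with $\nu=\nu_1\pm\tau$ yield
\[
\Big\|\sum_{j,Q}b_{j,Q}h_j^{-\nu_1}\lambda_{j,Q}\Big\|_{\nu_1}^2\le K_\gamma\sum_jh_j^{-2\nu_1}\int\Big|\sum_Qb_{j,Q}\hat\lambda_{j,Q}\Big|^2w_j\,|\omega|^{-2\nu_1-d}d\omega\le K_\gamma|b|^2,
\]
as claimed. Likewise $(h_j^{-\nu_2}\mu_{j,Q})_{j,Q}$ has bound $K_\gamma$ with respect to $\|\cdot\|_{\nu_2}$. Further
\[
T_g\big(h_j^{-\nu_1}\lambda_{j,Q},h_j^{-\nu_2}\mu_{j,Q}\big)=h_j^{2\delta}e_{j,Q}(\nu_{12},\alpha_{12})\ge K_\gamma^{-1}h_j^{2\delta}.
\]
So \eqref{bessel} gives
\begin{equation}\label{lower}
K_\gamma H^2\ge\sum_j\#\mathcal Q_j\,h_j^{4\delta}\ge K_\gamma^{-1}\sum_jm_j2^{-4\delta j},
\end{equation}
where $j$ runs through the records $j\ge K_{\gamma,s_0}$. By \eqref{mfacts} the remaining records contribute at most $K_\gamma$ to the sum in b).

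\emph{Lower bound in a).} Take $\gamma=2\delta$. Level $0$ is a record. If $i$ is the last record not exceeding $j$, then $m_j2^{-\gamma j}\le m_i2^{-\gamma i}$, that is, $m_j2^{-4\delta j}\le m_i2^{-4\delta i}2^{-2\delta(j-i)}$. Summation gives
\begin{equation}\label{records}
G(4\delta)\le K_\delta\sum_{i\text{ is a $2\delta$-record}}m_i2^{-4\delta i},
\end{equation}
and the claim follows from b).

\emph{Lower bound in c).} Let $j^*$ maximize $m_j2^{-(4\delta+\gamma)j}$ over $0\le j\le j_q$. Then $j^*$ is a $\gamma$-record, and
\begin{equation}\label{jstar}
m_{j^*}2^{-4\delta j^*}\ge\frac{2^{-\gamma j_q}}{j_q+1}N(4\delta)\ge K_\gamma^{-1}q^{2\gamma}N(4\delta).
\end{equation}
Now apply b) with $\gamma=\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Here the constants may depend on $\Theta_0$. The quantity $H$ from the previous proof is constant on $\Theta_0$, so $\J(\theta)\asymp H^2$ on the whole segment. By the van Trees inequality \citep{GL95}, the Bayes risk under a smooth prior which vanishes at the endpoints is at least the inverse of the sum of the mean Fisher information and the information of the prior. This gives the lower bound in \eqref{minimax}.

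Let $(\lambda_i)$ and $(\mu_i)$ have bound $C$ with respect to $\|\cdot\|_{\nu_1}$ and $\|\cdot\|_{\nu_2}$. By \eqref{nondeg} the covariance matrix of the vector of all $\lambda_i(Z^{(1)})$ and $\mu_i(Z^{(2)})$ has operator norm at most $KC^2$. The variance formula for Gaussian quadratic forms yields
\begin{equation}\label{var}
\Var_\theta\Big(\sum_ib_i\lambda_i(Z^{(1)})\mu_i(Z^{(2)})\Big)\le KC^4|b|^2 .
\end{equation}
Take for $\lambda_i$, $\mu_i$ and $b_i$ the singular vectors and singular values of $T_g$. Then the sum in \eqref{var} has mean $c_{12}H^2$ and variance at most $KH^2$. Dividing by $H^2$ and projecting onto the range of $c_{12}$ gives an estimator with risk at most $K/(1+H^2)$.

If $\delta>0$, take instead the two families leading to \eqref{lower}, with $\gamma=2\delta$ and $b_{j,Q}=h_j^{2\delta}$. The sum in \eqref{var} is then of the form \eqref{HY}, and $\Gamma=\sum_{j,Q}h_j^{4\delta}e_{j,Q}(\nu_{12},\alpha_{12})\asymp|b|^2$. Hence the projected estimator has risk at most $K/(1+\Gamma)$. This is at most $K/G(4\delta)$ by the second inequality in \eqref{lower} and by \eqref{records}.
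\end{proof}

\subsection{Proofs for Section \ref{sec:mle}}

We follow the classical route of bounding Hellinger affinities away from the true value and expanding the likelihood near it; see \cite{IH81}. Fix $0<\eta\le\varepsilon/1000$. Constants may now also depend on $\theta_0$, $\varepsilon$ and $\eta$, and all statements hold for $n$ larger than such a constant. We will use that $j_q\le K\log n$ and $|u|\le n^{-\varepsilon/2}|u|_n$. By \eqref{mfacts} we also have
\begin{equation}\label{Ncomp}
N_{kl}\le K\log n\,\min\{N_{kk},N_{ll}\}.
\end{equation}

Let $\bar\Sigma=\Sigma_\theta+\Sigma_{\theta_0}$, let $t_1,\ldots,t_n$ be the eigenvalues of $\bar\Sigma^{-1/2}(\Sigma_\theta-\Sigma_{\theta_0})\bar\Sigma^{-1/2}$, and put $D(\theta)^2=\sum_it_i^2$. Simultaneous diagonalization of the two covariance matrices shows that
\begin{equation}\label{affinity}
\E\big[e^{(\ell_n(\theta)-\ell_n(\theta_0))/2}\big]=\prod_i(1-t_i^2)^{1/4}\le e^{-D(\theta)^2/4}.
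\end{equation}
We bound $D(\theta)$ from below by comparing the means of Hayashi-Yoshida-type functionals at two scales.

\begin{lemma}\label{lem:sep}
If $\theta\in\Theta$ satisfies $D(\theta)\le n^\eta$, then $|\beta-\beta_0|_n\le n^\eta\big(D(\theta)+\one_{\{\alpha\ne\alpha_0\}}\big)$.
\end{lemma}

\begin{proof}
Fix $k\le l$. We write $c,\nu,c_0,\nu_0,\delta$ for $c_{kl},\nu_{kl},c^0_{kl},\nu^0_{kl},\delta^0_{kl}$ and set
\[
\rho=n^{\eta/4}N_{kl}^{-1/2},\qquad y=y_{kl}=\rho\big(D(\theta)+\one_{\{\alpha\ne\alpha_0\}}\big)\le n^{-\varepsilon/4}.
\]
By \eqref{jstar} we can fix $\gamma>0$ so small that there is a $\gamma$-record $j\le j_q$ with $m_j2^{-4\delta j}\ge\rho^{-2}$. By \eqref{mfacts} this $j$ tends to infinity with $n$. We apply Proposition \ref{prop:incr} twice, first with $s=s_0$ and then with a fixed $s$ such that $2^s\ge K_{\gamma,s_0}\exp(K_\gamma^2+1)$. Here $K_\gamma$ and $K_{\gamma,s_0}$ are the constants of that proposition. This gives scales $h_1,h_2$ and families $\mathcal Q_1,\mathcal Q_2$ with
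\[
\log(h_2/h_1)\ge K_\gamma^2+1,\qquad|\log h_i|\le K\log n,\qquad(\#\mathcal Q_i\,h_i^{4\delta})^{-1/2}\le K\rho .
\]
Since $d\le3$, we also have $h_i^2\le h_i^{d/2}\le(\#\mathcal Q_i)^{-1/2}\le K\rho$. Let $\bar e_i$ be the average of the $e_Q$ over $\mathcal Q_i$, and define
\[
\Gamma_i=h_i^{2(\nu-\nu_0)}\frac{\bar e_i(\nu,\alpha_{kl})}{\bar e_i(\nu_0,\alpha^0_{kl})},\qquad x_i=c\,\Gamma_i-c_0 .
\]
Proposition \ref{prop:incr} b) yields
\begin{equation}\label{logG}
\big|\log\Gamma_i-2(\nu-\nu_0)\log h_i\big|\le K_\gamma^2|\nu-\nu_0|+Ky .
\end{equation}

The means of $\sum_{Q\in\mathcal Q_i}\lambda_Q(Z^{(k)})\mu_Q(Z^{(l)})$ under $\theta$ and under $\theta_0$ differ by
\[
\#\mathcal Q_i\,h_i^{2\nu_0}\,\bar e_i(\nu_0,\alpha_{kl}^0)\,x_i .
\]
With respect to the inner product $\bar\Sigma$, the form $\Sigma_\theta-\Sigma_{\theta_0}$ has Hilbert-Schmidt norm $D(\theta)$. By Proposition \ref{prop:incr} a) the two families have bounds $K(h_i^{\nu_k}+h_i^{\nu_k^0})$ and $K(h_i^{\nu_l}+h_i^{\nu_l^0})$ in this inner product. So \eqref{bessel} and the Cauchy-Schwarz inequality give
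\begin{equation}\label{xi}
|x_i|\le K\rho\,D(\theta)\big(1+h_i^{\nu_k-\nu_k^0}\big)\big(1+h_i^{\nu_l-\nu_l^0}\big).
\end{equation}

\emph{Case 1: $k=l$.} Here $c$ and $c_0$ are at least $1/K$ by \eqref{nondeg}. The product of the two brackets in \eqref{xi} is therefore at most $K(1+c\Gamma_i)\le K(1+|x_i|)$. Since $\rho D(\theta)\le y\le n^{-\varepsilon/4}$, we get $|x_i|\le Ky$. Hence $|\log(c\Gamma_i/c_0)|\le Ky$ for $i=1,2$, and so $|\log\Gamma_2-\log\Gamma_1|\le Ky$. By \eqref{logG} and the lower bound on $h_2/h_1$ this implies $|\nu-\nu_0|\le Ky$.

\emph{Case 2: $k<l$.} By Case 1 the brackets in \eqref{xi} are bounded, so again $|x_i|\le Ky$. If $c_0\ne0$, we obtain $|\nu-\nu_0|\le Ky$ as before. Otherwise Condition \ref{cond:mle} (iii), Case 1 and \eqref{Ncomp} give $|\nu-\nu_0|\le K(y_{kk}+y_{ll})\le Ky(\log n)^{1/2}$.

In all cases \eqref{logG} now yields $|\Gamma_1-1|\le Ky(\log n)^{3/2}$. As $|c-c_0|\le|x_1|+|c||\Gamma_1-1|$, we arrive at $|\beta_{kl}-\beta_{kl}^0|\le Ky_{kl}(\log n)^{3/2}$. Multiplying by $N_{kl}^{1/2}$ and summing over the pairs proves the lemma.
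\end{proof}

For the local analysis we use the notation
\[
[g]_0=\Sigma_{\theta_0}^{-1/2}\Sigma[g]\Sigma_{\theta_0}^{-1/2},\qquad A_v=[\partial_vf_{\theta_0}]_0,\qquad\Theta_n=\{\theta\in\Theta:|\beta-\beta_0|_n\le n^{3\eta}\}.
\]
Let $\xi$ be the vector of observations multiplied by $\Sigma_{\theta_0}^{-1/2}$, which is standard normal. Then
\begin{equation}\label{score}
v^\top\nabla_n=\tfrac12(\xi^\top A_v\xi-\tr A_v),\qquad v^\top I_nv=\tfrac12\|A_v\|_F^2,\qquad v\in E .
\end{equation}

\begin{lemma}\label{lem:matrices}
Let $\theta=(\beta,\alpha)\in\Theta_n$, $v\in E$ and $R=[f_{(\beta_0,\alpha)}-f_{\theta_0}]_0$. Then
\begin{equation}\label{Abounds}
\|A_v\|_F\le n^\eta|v|_n,\qquad\|A_v\|_\op+\big\|[\partial_vf_\theta]_0-A_v\big\|_F\le n^{-\varepsilon/3}|v|_n .
\end{equation}
Moreover $\|R\|_F\le K$, and for every $n\times n$ matrix $Y$ and every $\Lambda\ge1$
\begin{equation}\label{Rbound}
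|\tr(RY)|\le K\big(\Lambda^d\|Y\|_\op+\Lambda^{-1/4}\|Y\|_F\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $d\le3$, \eqref{mfacts} gives $G^{kl}(7/2)\le K$. Proposition \ref{prop:upper} with $\delta=7/8$ and \eqref{blocks} therefore show that
\begin{equation}\label{smooth}
\|[g]_0\|_F\le KC\qquad\text{if }g_{kl}\in\mathcal S(\nu_k^0+\nu_l^0+7/4,C)\text{ for all }k,l .
\end{equation}

Fix $\tau$ as in Corollary \ref{cor:upper} and so small that $q^{-2\tau}\le n^{\eta/2}$. Put $u=\beta-\beta_0$, so that $|u|\le n^{3\eta-\varepsilon/2}\le\tau/4$. A derivative of \eqref{model} with respect to $\nu_{kl}$ produces a factor $-\log(\alpha_{kl}^2+|\omega|^2)$, and a derivative with respect to $\alpha_{kl}$ improves the decay by two orders. By the mean value theorem the $(k,l)$ entries satisfy
\begin{align*}
\partial_vf_{\theta_0}&\in\mathcal S(2\nu^0_{kl}-\tau,K|v_{kl}|),\\
\partial_vf_\theta-\partial_vf_{(\beta_0,\alpha)}&\in\mathcal S(2\nu^0_{kl}-\tau,K|u||v_{kl}|),\\
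\partial_vf_{(\beta_0,\alpha)}-\partial_vf_{\theta_0}&\in\mathcal S(\nu^0_k+\nu_l^0+7/4,K|v|).
\end{align*}
Corollary \ref{cor:upper}, \eqref{blocks} and \eqref{smooth} give $\|A_v\|_F\le n^\eta|v|_n$, $\|A_v\|_\op\le n^\eta|v|$ and
\[
\big\|[\partial_vf_\theta]_0-A_v\big\|_F\le n^\eta|u||v|_n+K|v| .
\]
This proves \eqref{Abounds}.

The entries of $g=f_{(\beta_0,\alpha)}-f_{\theta_0}$ lie in $\mathcal S(\nu_k^0+\nu_l^0+2,K)$, so $\|R\|_F\le K$ by \eqref{smooth}. Split $g$ into $g'=g\chi(\cdot/\Lambda)$ and $g''=g-g'$. The entries of $g''$ lie in $\mathcal S(\nu_k^0+\nu_l^0+7/4,K\Lambda^{-1/4})$, so $\|[g'']_0\|_F\le K\Lambda^{-1/4}$.

To treat $g'$, let $\psi$ be a fixed smooth function with compact support which equals $1$ on $[0,1]^d$. For $\lambda\in\R^{S_k}$ the function $\hat\lambda$ is a fixed multiple of $\hat\lambda*\hat\psi$. The Cauchy-Schwarz inequality thus gives $|\hat\lambda(\omega)|\le K\jb\omega^{\nu_k^0+d/2}\|\lambda\|_{\nu_k^0}$. Hence, for each $\omega$, the form $(\lambda,\mu)\mapsto g'_{kl}(\omega)\operatorname{Re}(\hat\lambda(\omega)\overline{\hat\mu(\omega)})$ has rank at most two and norm at most $K$. Integrating over $|\omega|\le\Lambda$ shows that $[g']_0$ has trace norm at most $K\Lambda^d$. The two bounds together give \eqref{Rbound}.
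\end{proof}

\begin{lemma}\label{lem:expansion}
For $\theta=(\beta_0+u,\alpha)\in\Theta_n$ the remainder
\[
r_n(\theta)=\ell_n(\theta)-\ell_n(\beta_0,\alpha)-u^\top\nabla_n+\tfrac12u^\top I_nu
\]
satisfies $\E[r_n(\theta)^2]^{1/2}\le Kn^{-\varepsilon/200}$.
\end{lemma}

\begin{proof}
Put $Y=[f_\theta-f_{(\beta_0,\alpha)}]_0$. Integrating \eqref{Abounds} with $v=u$ along the segment from $\beta_0$ to $\beta_0+u$ gives
\begin{equation}\label{Ybounds}
\|Y-A_u\|_F\le n^{-\varepsilon/4},\qquad\|Y\|_\op\le2n^{-\varepsilon/4},\qquad\|Y\|_F\le2n^{4\eta}.
\end{equation}
By \eqref{nondeg} the spectrum of $\Id+R$ lies in $[1/K,K]$. So $W=(\Id+R)^{-1}$ and $W_\theta=(\Id+R+Y)^{-1}$ have bounded operator norms, and $\|W-\Id\|_F\le K$. We have
\[
\ell_n(\theta)-\ell_n(\beta_0,\alpha)=-\tfrac12\log\det(\Id+W^{1/2}YW^{1/2})+\tfrac12\xi^\top(W-W_\theta)\xi
\]
and, by the resolvent identity,
\[
W-W_\theta=WYW-(WY)^2W+(WY)^3W_\theta .
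\]
It follows that $\|W-W_\theta-Y\|_F\le K\|Y\|_\op(1+\|Y\|_F)$. By \eqref{score} and \eqref{Ybounds},
\[
\Var(r_n(\theta))^{1/2}\le\|W-W_\theta-A_u\|_F\le Kn^{4\eta-\varepsilon/4}.
\]

Expanding the logarithm shows that the mean of $\ell_n(\theta)-\ell_n(\beta_0,\alpha)$ equals
\[
\tfrac12\tr\big((W^2-W)Y\big)+\tfrac14\tr\big((WY)^2\big)-\tfrac12\tr\big((WY)^2W\big)+O\big(\|Y\|_\op\|Y\|_F^2\big).
\]
Replacing $W$ by $\Id$ in the two quadratic terms costs at most $K\|Y\|_\op\|Y\|_F$. They then add up to
\[
-\tfrac14\|Y\|_F^2=-\tfrac12u^\top I_nu+O(n^{4\eta-\varepsilon/4}).
\]
For the linear term we write $W^2-W=-R+R(\Id-W^2)$. The second summand has bounded trace norm, being a product of two matrices with bounded Hilbert-Schmidt norms. So \eqref{Rbound} with $\Lambda=n^{\varepsilon/24}$ bounds the linear term by $K(n^{-\varepsilon/8}+n^{4\eta-\varepsilon/96})$. Since $\eta\le\varepsilon/1000$, all these errors are at most $Kn^{-\varepsilon/200}$.
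\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mle}]
\emph{Step 1.} Let $u\in E$. For fixed $n$ we have $D(\beta_0+tu,\alpha_0)/t\to\frac12\|A_u\|_F$ as $t\downarrow0$. Lemma \ref{lem:sep}, \eqref{score} and \eqref{Abounds} therefore give
\begin{equation}\label{Ibounds}
n^{-2\eta}|u|_n^2\le u^\top I_nu\le n^{2\eta}|u|_n^2 .
\end{equation}
As $\eta$ can be taken arbitrarily small, this proves a).

Let $t\in E$ and $v=I_n^{-1/2}t$. Then $\|A_v\|_F^2=2|t|^2$, and $\|A_v\|_\op\to0$ by \eqref{Abounds} and \eqref{Ibounds}. After diagonalizing $A_v$ in \eqref{score}, Lyapunov's theorem shows that $t^\top\Delta_n$ converges in law to $\mathcal N(0,|t|^2)$. Together with the Cram\'er-Wold device and Lemma \ref{lem:expansion} this proves b).

\emph{Step 2.} We make the pointwise bounds uniform. By \eqref{nondeg} and Lemma \ref{lem:inverse} the eigenvalues of all $\Sigma_\theta$, and of their convex combinations, are at least $n^{-K}$. The entries of $\Sigma_\theta$ are Lipschitz in $\theta$. With probability tending to one the vector of observations has norm at most $n$. On this event $\ell_n$ and $r_n$ are Lipschitz with constant $n^{K_1}$ for some fixed $K_1$. Every subset of $\Theta$ contains an $n^{-K_1-1}$-net of itself with at most $n^{K_2}$ points, for some fixed $K_2$.

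If $\theta\in\Theta\setminus\Theta_n$, then $D(\theta)>n^\eta$ by Lemma \ref{lem:sep}. So \eqref{affinity} and Markov's inequality yield
\[
\PP\big(\ell_n(\theta)\ge\ell_n(\theta_0)-1\big)\le2\exp(-n^{2\eta}/4).
\]
A union bound over a net of $\Theta\setminus\Theta_n$ shows that $\PP(\hat\theta_n\in\Theta_n)\to1$.

Next, $r_n(\theta)$ is a polynomial of degree two in $\xi$. For such polynomials the $L^a$-norm is at most $a-1$ times the $L^2$-norm, for every $a\ge2$; see Theorem 5.10 in \cite{Jan97}. Choose $a>200K_2/\varepsilon$. Lemma \ref{lem:expansion}, Markov's inequality and a union bound over a net of $\Theta_n$ give
\begin{equation}\label{unif}
\sup_{\theta\in\Theta_n}|r_n(\theta)|\overset{\PP}{\longrightarrow}0 .
\end{equation}

\emph{Step 3.} Put $\hat u=\hat\beta_n-\beta_0$ and $u^*=I_n^{-1}\nabla_n$. By Step 1 we have $|u^*|_n=O_\PP(n^\eta)$. Since $\Theta$ is a product set and $\beta_0$ is a relative interior point of $B$, the point $(\beta_0+u^*,\hat\alpha_n)$ lies in $\Theta_n$ with probability tending to one. Then \eqref{unif} gives
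\[
0\le\ell_n(\hat\theta_n)-\ell_n(\beta_0+u^*,\hat\alpha_n)=-\tfrac12\big|I_n^{1/2}(\hat u-u^*)\big|^2+o_\PP(1),
\]
which is the first claim in c).

Finally, let $\theta\in\Theta_n$ and $v^\top I_nv=1$, so that $|v|_n\le n^\eta$. In the notation of the proof of Lemma \ref{lem:expansion},
\[
v^\top I_n(\theta)v=\tfrac12\tr\big((W_\theta[\partial_vf_\theta]_0)^2\big),\qquad\|W_\theta-\Id\|_F\le Kn^{4\eta}.
\]
By \eqref{Abounds},
\[
\big\|W_\theta[\partial_vf_\theta]_0-A_v\big\|_F\le K\big\|[\partial_vf_\theta]_0-A_v\big\|_F+\|W_\theta-\Id\|_F\|A_v\|_\op\le Kn^{5\eta-\varepsilon/3}.
\]
Since $\|A_v\|_F^2=2$, it follows that $v^\top I_n(\theta)v\to1$ uniformly in these $\theta$ and $v$. As $\PP(\hat\theta_n\in\Theta_n)\to1$, this proves the second claim in c).
\end{proof}

\end{document}
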